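\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\textbf{Intersection numbers and subsurface projections via the universal cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Watanabe bounds the logarithm of the intersection number of two curves by the sum of their large subsurface projection distances, for every cut--off and with explicit constants. We give a short proof of this theorem by counting lifts of one of the curves in the universal cover. The proof uses neither tight geodesics, nor the Bounded Geodesic Image Theorem, nor the hyperbolicity of the curve complex. It treats all complexities at once and gives smaller constants.
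\end{abstract}

\section{Introduction}

Our surface $S=S_{g,n}$ is compact, connected and orientable, with genus $g$, with $n$ boundary components, and with complexity $\xi(S)=3g+n-3\geq 1$. We adopt two conventions:
\begin{itemize}
\item a curve is an essential, non--peripheral simple closed curve;
\item logarithms have base $2$, and $\log 0$ is read as $0$.
\end{itemize}

Harvey's \emph{curve complex} $C(S)$ \cite{HAR} has a vertex for each isotopy class of curves. Two vertices span an edge when their intersection number is as small as $S$ permits: $1$ on $S_{1,1}$, $2$ on $S_{0,4}$, and $0$ otherwise. The $1$--skeleton is connected, and Lickorish \cite{LIC} and Hempel \cite{HEM} bounded its path metric $d_S$ in terms of the intersection number:
$$d_S(x,y)\leq 2\log i(x,y)+2 .$$
An inequality in the other direction has to involve the subsurface projection distances $d_Z$ of Masur--Minsky \cite{MM2}, which are recalled in \S\ref{background}.

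\begin{definition}
For $k>0$, put $[d]_k=d$ if $d>k$ and $[d]_k=0$ otherwise. For $x,y\in C(S)$, put
$$D_k(x,y)=\sum_{Z\subseteq S}[d_Z(x,y)]_k+\sum_{A\subseteq S}\log [d_A(x,y)]_k ,$$
where $Z$ runs over the non--annular subsurfaces and $A$ over the annuli.
\end{definition}

Choi--Rafi \cite{CR} proved that, for markings and a suitable $k$, this sum agrees with the logarithm of the intersection number up to additive and multiplicative errors. Their proof rests on Rafi's model for the Teichm\"uller metric \cite{RAF} and does not give the constants. Watanabe made the upper bound effective.

\begin{theorem}[{\cite[Theorem 1.5]{W1}}]\label{old}
If $\xi(S)>1$, then $\log i(x,y)\leq V(k)\cdot D_k(x,y)+V(k)$ for all $x,y\in C(S)$ and all $k>0$, where
$$V(k)=\big(M^2|\chi(S)|\,(k+\xi(S)M)\big)^{\xi(S)+2},\qquad M=200 .$$
\end{theorem}

This bound is used in the algorithms of \cite{W1} and \cite{ABG}. The later papers \cite{W2,W3} quote it and prove the reverse inequality. Our purpose is to give a simple proof of it, in the following stronger form.

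\begin{theorem}\label{main}
If $\xi(S)\geq 1$, then for all $x,y\in C(S)$ and all $k>0$,
$$\log i(x,y)\leq U(k)\cdot D_k(x,y)+U(k),\qquad\text{where } U(k)=5\,(k+3)^{\xi(S)}\log (k+3).$$
\end{theorem}

Since $U(k)\leq 5(k+3)^{\xi(S)+1}\leq V(k)$, Theorem \ref{old} follows. When $\xi(S)=1$ and $k\geq 200$ we have $U(k)\leq k^3$, so the upper bound of \cite[Theorem 1.4]{W1} follows as well. That theorem also contains the lower bound $\log i(x,y)\geq \frac12 D_k(x,y)-2$ for $k\geq 600$. It plays no part in the proof of Theorem \ref{main}, but for completeness we recover it from continued fractions.

\begin{theorem}\label{lower}
If $\xi(S)=1$, then $\log i(x,y)\geq \frac12 D_k(x,y)-1$ for all $x,y\in C(S)$ and all $k\geq 13$.
\end{theorem}

To prove Theorem \ref{main}, we mark $i(x,y)$ consecutive lifts of $x$ along one lift of $y$. The \emph{width} of a curve or subsurface is the largest number of marked lines that one of its lifts meets. Thus $x$ has width $1$ and $y$ has width $i(x,y)$. Since a curve is no wider than a subsurface containing it, we can control the growth of the width along a path in the curve complex.

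The outline is taken from \cite{W1} and goes back to \cite{MM2}: induct on the complexity, cut along the vertices of a geodesic, and note that a subsurface misses at most three of them. Passing information from a curve to a disjoint one is also in the spirit of the Kobayashi--Luo proof that $C(S)$ has infinite diameter \cite{KOB,MM1}. What is different here is the quantity carried through the induction, and this has two effects.
\begin{itemize}
\item In \cite{W1} each inductive step replaces $x,y$ by new pairs of curves. Tight geodesics and the Bounded Geodesic Image Theorem are then needed to compare the new projections with the old ones. Here $x$ and $y$ never change, so no comparison is needed and any geodesic will do.
\item Our induction starts from a pair of pants. It needs no separate study of the Farey graph, no count of isotopy classes of arcs, and no comparison of intersection numbers before and after surgery.
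\end{itemize}

\section{Background}\label{background}
This section fixes notation and lists the standard facts we use; see \cite{FM} and \cite[\S2]{MM2}.

\subsection{Lifts}
Give $S$ a hyperbolic metric with geodesic boundary, so that its universal cover is a convex subset of $\mathbb H^2$. Curves are represented by geodesics, and so are in minimal position. Distinct lifts of one curve are disjoint, and two distinct lifts of any curves have no common ideal endpoint.

A non--annular subsurface $Y$ is either $S$ or one of the pieces obtained by cutting $S$ along disjoint curves. We write $\partial Y$ for the set of closed geodesics bounding it. A \emph{lift} $\tilde Y$ is the closure of a component of the preimage of the interior of $Y$. It is a convex set bounded by lifts of members of $\partial Y$, which we call its \emph{sides}. For $c\in C(Y)$, we write $Y-c$ for the set of (one or two) pieces of $Y$ cut along $c$. They have smaller complexity than $Y$. A piece of complexity $0$ is a pair of pants, and its curve complex is empty.

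\subsection{Subsurface projections}

\subsubsection{Non--annular projections}
Let $\xi(Y)\geq 1$ and $x\in C(S)$. If $x\in C(Y)$, then $\pi_Y(x)=\{x\}$. Otherwise $\pi_Y(x)$ consists of those vertices of $C(Y)$ that are boundary components of a regular neighborhood of $a\cup\partial Y$, for some arc $a$ of $x\cap Y$. Each arc $a$ gives at least one such curve, so $\pi_Y(x)\neq\emptyset$ whenever $x$ meets the interior of $Y$. A curve coming from $a$ is disjoint from $a$, and it is homotopic to a loop made of one or two paths in $\partial Y$ joined by copies of $a$.

\subsubsection{Annular projections}
We name an annulus by its core curve $c$. Its curve complex is built from the compactified annular cover of $S$ corresponding to $c$. The vertices are the arcs joining the two boundary circles, up to isotopy fixing the endpoints, and edges join arcs with disjoint interiors. The set $\pi_c(x)$ consists of the lifts of $x$ that cross the core. Two distinct geodesic arcs that cross $m$ times are at distance $m+1$ \cite[\S2.4]{MM2}.

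\subsubsection{Distances}
In both cases $d_Z(x,y)$ is the diameter of $\pi_Z(x)\cup\pi_Z(y)$, the empty set having diameter $0$.

\section{Widths via the universal cover}\label{widths}
This section leads to Theorem \ref{key}, which is the inductive step. Here and in \S\ref{mainproof} we fix $x,y\in C(S)$ with $i(x,y)>0$. We also fix a lift $\tilde y$ of $y$ and a half--open segment $J\subset\tilde y$ that maps bijectively onto $y$.

\begin{definition}
The \emph{walls} are the $i(x,y)$ lifts of $x$ that cross $J$.
\begin{itemize}
\item The \emph{width} $w(F)$ of a closed geodesic or non--annular subsurface $F$ is the least integer $w\geq 1$ such that every lift of $F$ meets at most $w$ walls. For a set $F$ such as $\partial Y$ or $Y-c$, we require this of every lift of every member.
\item For a non--annular subsurface $Y$, put $r(Y)=\log\big(w(Y)/w(\partial Y)\big)$.
\item For a curve $c$, put $t(c)=\max\{1,d_c(x,y)\}$.
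\end{itemize}
\end{definition}

A lift of $Y$ contains its sides, so $r(Y)\geq 0$. We have $w(x)=w(\partial S)=1$ and $w(S)=i(x,y)$. Therefore
\begin{equation}\label{top}
r(S)=\log i(x,y).
\end{equation}

The first lemma says that the walls crossing a lift of $c$ occupy at most $t(c)$ periods of it.

\begin{lemma}\label{periods}
Let $\tilde c$ be a lift of a curve $c$ that is crossed by some wall. Let $\gamma$ generate the stabilizer of $\tilde c$, and let $t=t(c)$. Then there is a wall $\ell$ crossing $\tilde c$ such that each wall crossing $\tilde c$ meets every path from $\ell$ to $\gamma^t\ell$.
\end{lemma}

\begin{proof}
Order the lifts of $x$ that cross $\tilde c$ in the direction in which $\gamma$ translates. Each of them separates the earlier ones from the later ones. Let $\ell$ be the first wall among them and $\ell'$ the last. It is enough to prove that $\ell'$ comes before $\gamma^t\ell$.

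Assume it does not. Then each of $\ell,\gamma\ell,\dots,\gamma^t\ell$ either separates $\ell$ from $\ell'$ or equals one of them. Hence all of these lines cross $J$. There are three cases, and each is impossible.

\underline{If $\tilde y=\tilde c$}: The lines $\ell$ and $\gamma\ell$ meet $J$ in two points with the same image in $y$, contrary to the choice of $J$.

\underline{If $\tilde y$ is disjoint from $\tilde c$}: The endpoints of $\tilde y$ lie in one of the two open arcs of $\partial\mathbb H^2$ bounded by the endpoints of $\tilde c$. Identify this arc with $\mathbb R$ so that $\gamma$ adds $1$, and call the endpoints $u<v$. The line $\ell$ has exactly one endpoint $e$ in this arc. Both $\ell$ and $\gamma\ell$ cross $\tilde y$, so $u<e<e+1<v$. Thus $u<u+1<v<v+1$, and $\gamma\tilde y$ crosses $\tilde y$. But $y$ is simple.

\underline{If $\tilde y$ crosses $\tilde c$}: The images of $\ell$ and $\tilde y$ in the annular cover belong to $\pi_c(x)$ and $\pi_c(y)$, and they cross at least $t+1$ times. So $d_c(x,y)>t$, contrary to the definition of $t$.
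\end{proof}

We now follow the width along a path from $\pi_Y(x)$ to $\pi_Y(y)$. The next lemma handles the edges and the initial vertex.

\begin{lemma}\label{step}
Let $\xi(Y)\geq 1$ and $c\in C(Y)$.
\begin{itemize}
\item If $c'$ is adjacent to $c$ in $C(Y)$, then $w(c)\leq 3t(c)\cdot w(Y-c')$.
\item If $c\in\pi_Y(x)$, then $w(c)\leq 3t(c)\cdot w(\partial Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $w(c)>1$. Then $c\neq x$, and some lift $\tilde c$ is crossed by $w(c)$ walls. Take $\gamma$, $t$ and $\ell$ from Lemma \ref{periods}, and note that $2t+1\leq 3t$.

\underline{\textbf{First statement}}: The segment of $\tilde c$ from $\ell$ to $\gamma^t\ell$ meets all $w(c)$ walls and runs $t$ times around $c$. As $i(c,c')\leq 2$, the lifts of $c'$ cut it into at most $2t+1$ closed pieces. Each piece lies in a lift of a member of $Y-c'$, and so meets at most $w(Y-c')$ walls.

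\underline{\textbf{Second statement}}: The curve $c$ is homotopic to a loop $\sigma$ made of one or two paths in $\partial Y$ joined by copies of an arc $a\subset x$. Lifting the homotopy takes $\tilde c$ to a $\gamma$--periodic path $\tilde\sigma$, in which lifts of $a$ alternate with \emph{boundary paths} lying in lifts of $\partial Y$. A wall that meets a lift of $a$ contains it, and so also meets the two neighboring boundary paths.

Since $\tilde\sigma$ has the same ideal endpoints as $\tilde c$, it meets $\ell$. Hence $\ell$ contains a point $p$ of a boundary path. The part of $\tilde\sigma$ from $p$ to $\gamma^tp$ consists of at most $2t+1$ boundary paths joined by lifts of $a$. Each of the $w(c)$ walls meets this part, and therefore meets one of these boundary paths. Each boundary path meets at most $w(\partial Y)$ walls.
\end{proof}

It remains to handle the final vertex and the pair of pants.

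\begin{lemma}\label{end}
Let $Y$ be a non--annular subsurface with $r(Y)>1$.
\begin{itemize}
\item If $\xi(Y)\geq 1$, then $\pi_Y(x)\neq\emptyset$, and $w(Y)\leq w(Y-c)$ for some $c\in\pi_Y(y)$.
\item If $Y$ is a pair of pants, then $r(Y)\leq\log 9$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a lift $\tilde Y$ that meets $w(Y)>2w(\partial Y)$ walls. All of these walls meet $\tilde y$. If $\tilde y$ missed the interior of $\tilde Y$, it would lie on or beyond a single side, and that side would meet all $w(Y)$ walls. This is impossible. So $b=\tilde y\cap\tilde Y$ is a lift of an arc of $y\cap Y$, or else $b=\tilde y$ and $y\in C(Y)$.

Let $B$ be the union of $b$ and the sides (two or none) through its endpoints. The rest of $\tilde y$ lies beyond these sides, so
\begin{center}
every wall that meets $\tilde Y$ meets $B$.
\end{center}

\underline{\textbf{First statement}}: The sides in $B$ meet at most $2w(\partial Y)$ walls, so some wall meets the interior of $b$. Thus $x$ meets the interior of $Y$, and $\pi_Y(x)\neq\emptyset$. Let $c\in\pi_Y(y)$ be a curve coming from $b$, with $c=y$ if $b=\tilde y$. No lift of $c$ crosses $B$. So $B$ lies in one lift of a member of $Y-c$, and that lift meets all $w(Y)$ walls.

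\underline{\textbf{Second statement}}: Here $b$ is an arc joining two sides. Cut $Y$ into two hexagons by three disjoint arcs that miss $x$. (Extend the classes of the arcs of $x\cap Y$ to a maximal system.) Essential simple arcs in a pair of pants have intersection number at most $2$, so the image of $b$ can be isotoped to cross the three arcs at most six times in all. The two sides in $B$ are therefore joined by a chain of at most seven lifted hexagons. Each hexagon touches three sides and consecutive hexagons share two, so the chain touches at most nine sides.

A wall that meets $B$ either meets one of its two sides or separates them. In the second case it passes through a hexagon of the chain, which it can leave only through a side of $\tilde Y$. In both cases it meets one of the nine sides. Hence $w(Y)\leq 9w(\partial Y)$.
\end{proof}

Multiplying these estimates along a geodesic gives the inductive step.

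\begin{theorem}\label{key}
Let $\xi(Y)\geq 1$ and $r(Y)>1$. There are a geodesic $c_0,\dots,c_m$ in $C(Y)$ with $m\leq d_Y(x,y)$ and pieces $Y_j\in Y-c_j$ such that
$$r(Y)\leq\sum_{j=0}^m\Big(\log\big(3t(c_j)\big)+r(Y_j)\Big).$$
\end{theorem}

\begin{proof}
Take any geodesic from a curve $c_0\in\pi_Y(x)$ to the curve $c_m\in\pi_Y(y)$ given by Lemma \ref{end}. Let $Y_j$ be a member of $Y-c_j$ on which $r$ is largest, and let $u_j=\max\{w(c_j),w(\partial Y)\}$. The boundary of each member of $Y-c_j$ is contained in $\{c_j\}\cup\partial Y$, so $w(Y-c_j)\leq 2^{r(Y_j)}u_j$. Lemmas \ref{step} and \ref{end} now give
\begin{align*}
u_0&\leq 3t(c_0)\cdot w(\partial Y),\\
u_j&\leq 3t(c_j)\cdot 2^{r(Y_{j-1})}\,u_{j-1}\qquad(1\leq j\leq m),\\
w(Y)&\leq 2^{r(Y_m)}\,u_m .
\end{align*}
Multiply these inequalities and take logarithms.
\end{proof}

\section{Theorem \ref{main}}\label{mainproof}
Only counting is left. The theorem is trivial when $i(x,y)=0$, so we keep the notation of \S\ref{widths}. Fix $k>0$, and put $K=k+3$ and $\theta=\log (3K)$. For a non--annular subsurface $Y$, let
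$$D(Y)=\sum_{Z\subseteq Y,\ \xi(Z)\geq 1}[d_Z(x,y)]_k+\sum_{c\in C(Y)}\log[d_c(x,y)]_k .$$
All terms are non--negative, and $D(S)=D_k(x,y)$, which we may assume is finite.

\begin{theorem}\label{induction}
Let $v_0=\theta$ and $v_h=K(v_{h-1}+\theta)$. Every non--annular subsurface $Y$ with $\xi(Y)\leq h$ satisfies
$$r(Y)\leq v_h\cdot\big(D(Y)+1\big).$$
\end{theorem}

\begin{proof}
If $r(Y)\leq 1$ or $Y$ is a pair of pants, then $r(Y)\leq\log 9\leq\theta\leq v_h$ by Lemma \ref{end}. This includes the case $h=0$. Otherwise take $c_j$ and $Y_j$ from Theorem \ref{key}. By definition, $\log(3t(c_j))\leq\theta+\log[d_{c_j}(x,y)]_k$. Since $\xi(Y_j)\leq h-1$ and $v_{h-1}\geq 1$, induction on $h$ gives
\begin{equation}\label{sum}
r(Y)\leq (m+1)(v_{h-1}+\theta)+v_{h-1}\sum_{j=0}^m\Big(\log[d_{c_j}(x,y)]_k+D(Y_j)\Big).
\end{equation}

Write $d=[d_Y(x,y)]_k$, so that $m+1\leq d+K$. Each summand in \eqref{sum} is a sum of distinct terms of $D(Y)$, and the term indexed by $Y$ itself does not occur. Attach a vertex of $C(Y)$ to each of the other terms: the core for an annulus, and any vertex of $C(Z)$ for a non--annular $Z$. If the term occurs in the $j$th summand, this vertex is equal to or disjoint from $c_j$, and so is within distance $1$ of $c_j$. On a geodesic that can happen for at most three values of $j$. Using $K\geq 3$, we conclude that
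$$r(Y)\leq (d+K)(v_{h-1}+\theta)+3v_{h-1}\big(D(Y)-d\big)\leq v_h\cdot\big(D(Y)+1\big).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=\xi(S)$. Since $K\geq 3$, we have $\theta\leq 2\log K$ and
$$v_h=\theta\big(K^h+(K+K^2+\dots+K^h)\big)\leq\tfrac52\,\theta K^h\leq 5K^h\log K=U(k).$$
Apply Theorem \ref{induction} to $Y=S$ and use \eqref{top}.
\end{proof}

\section{Theorem \ref{lower}}
This section is independent of the previous two. It uses the classical correspondence between annular distances and continued fractions; a different proof of such a bound is given in \cite{W3}.

Let $\xi(S)=1$. The interior of $S$ is the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the integer translations, or by the group generated by the half--turns about lattice points. Curves are straight lines, and we name them by their slopes in $\mathbb Q\cup\{\infty\}$. The group $SL_2(\mathbb Z)$ acts by homeomorphisms. We have $i(\frac pq,\frac uv)\geq|pv-qu|$, and two slopes are adjacent when $|pv-qu|=1$.

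The following estimate is standard; compare \cite{ABG}.

\begin{lemma}\label{slope}
If $x=\infty$, and $y$ and $c=\frac uv$ (in lowest terms) are distinct rationals, then
$$d_c(x,y)\leq\frac{1}{v^2|y-c|}+4 .$$
\end{lemma}

\begin{proof}
An element of $SL_2(\mathbb Z)$ sending $c$ to $\infty$ sends $x$ and $y$ to slopes that differ by $\delta=1/(v^2|y-c|)$. After this change of coordinates, the strip $(0,1)\times\mathbb R$ covers an annulus around $c$ of circumference $1$ or $2$. This annulus lifts to the annular cover, where its complement consists of simply connected regions, each bounded by one vertical unit segment.

Straight lines form no bigons. So a straight representative of an arc of $\pi_c(x)$ or $\pi_c(y)$ crosses the annulus once, and then stays in one complementary region at each end. An arc from $x$ and an arc from $y$ meet at most $\delta+1$ times in the annulus and at most once at each end. Their distance is therefore at most $\delta+4$.
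\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The case $x=y$ is trivial, so assume $x=\infty$ and $y\in\mathbb Q$. Write $y=[a_0;a_1,\dots,a_m]$ using the longer of its two expansions, so that $m\geq 1$. Let $p_j/q_j$ be the convergents. Together with $x$ they form a path, so $d_S(x,y)\leq m+1$. Also $i(x,y)\geq q_m$.

Suppose $d_c(x,y)>13$. Then $c\neq x,y$, and Lemma \ref{slope} gives $|y-c|<1/(2v^2)$. By Legendre's theorem \cite[Theorem 19]{KHI}, such a fraction is a convergent, say $c=p_{j-1}/q_{j-1}$ with $1\leq j\leq m$. The standard inequality $|y-c|\geq 1/((a_j+2)q_{j-1}^2)$ then gives $d_c(x,y)\leq a_j+6$, and in particular $a_j\geq 8$. Put $e_j=a_j+6$ if $a_j\geq 8$, and $e_j=1$ otherwise. For $k\geq 13$ we have shown that
$$D_k(x,y)\leq m+1+\sum_{j=1}^m\log e_j .$$

We always have $a_j\geq\sqrt{e_j}$, and $a_j\geq 2\sqrt{e_j}$ when $a_j\geq 8$. The ratios $\rho_j=q_j/q_{j-1}$ therefore satisfy
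$$\rho_j\geq a_j\geq\sqrt{e_j}\qquad\text{and}\qquad\rho_j\rho_{j+1}\geq a_ja_{j+1}+1\geq 2\sqrt{e_je_{j+1}} .$$
Hence
$$q_m^2=\rho_1\rho_m\prod_{j=1}^{m-1}\rho_j\rho_{j+1}\geq 2^{m-1}\prod_{j=1}^m e_j ,$$
and taking logarithms gives $2\log i(x,y)\geq D_k(x,y)-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} T.~Aougab, I.~Biringer and J.~Gaster, \emph{Determining the finite subgraphs of curve graphs}, arXiv:1702.04757.

\bibitem{CR} Y.-E.~Choi and K.~Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. (2) 76 (2007), 739--756.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HAR} W.~J.~Harvey, \emph{Boundary structure of the modular group}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97 (1981), 245--251.

\bibitem{HEM} J.~Hempel, \emph{3--manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

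\bibitem{KHI} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{KOB} T.~Kobayashi, \emph{Heights of simple loops and pseudo--Anosov homeomorphisms}, in Braids, Contemp. Math. 78 (1988), 327--338.

\bibitem{LIC} W.~B.~R.~Lickorish, \emph{A representation of orientable combinatorial 3--manifolds}, Ann. of Math. (2) 76 (1962), 531--540.

\bibitem{MM1} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{RAF} K.~Rafi, \emph{A combinatorial model for the Teichm\"uller metric}, Geom. Funct. Anal. 17 (2007), 936--959.

\bibitem{W1} Y.~Watanabe, \emph{Intersection numbers in the curve complex via subsurface projections}, arXiv:1407.3321.

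\bibitem{W2} Y.~Watanabe, \emph{Intersection numbers in the curve graph with a uniform constant}, Topology Appl. 204 (2016), 157--167.

\bibitem{W3} Y.~Watanabe, \emph{Distances and intersections of curves}, arXiv:1709.03047.

\end{thebibliography}

\end{document}
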